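# Scaling limits of integrable models on ordered configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bostelmann, Lechner and Morsella showed that a class of integrable quantum field theories has massless scaling limits. These limits are twisted tensor products of chiral theories, whose local parts are Möbius covariant. We give a short proof of this result. Wave functions are restricted to ordered momenta, so that all models act on one Hilbert space. The limit then follows by dominated convergence, and the chiral splitting by separating negative from positive momenta. The double cone algebras appear as the even parts of ordinary tensor products.

## 1 Introduction

A massive quantum field theory is expected to become massless and scale invariant at short distances. There are few models in which this can be checked without perturbation theory. Among them are the two-dimensional integrable models of one neutral boson, which are specified by a mass and a scattering function $S$. Following Schroer [Sch], one builds them from two explicit fields localized in opposite wedges [Le03, BL]. Observables in bounded regions are then defined by intersecting wedge algebras.

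The short distance behaviour of these models was determined by Bostelmann, Lechner and Morsella [BLM]. Their main result applies whenever $S$ has a limit at infinity, and has three parts.

- **Existence.** The rescaled wedge-local fields have a massless limit (Proposition 3.1 there, Theorem 3.1 below).
- **Decomposition.** The fields, wedge algebras and double cone algebras of the limit split into two chiral theories with affine symmetry (Theorem 4.3 and Propositions 4.7, 4.9 there, Proposition 4.2 and Theorem 4.4 below).
- **Conformal symmetry.** On the subspace generated by its interval algebras, each chiral theory extends to a Möbius covariant net on the circle (Theorem 5.2 there and below).

The proof in [BLM] works with $S$-symmetrized wave functions and computes sums over permutations. Later treatments of such splittings use square roots of scattering functions and exponential vectors [LST], or Fock representations of constant R-matrices [LS20]. Here we use only the fact that an $S$-symmetric function is fixed by its values at ordered arguments. This leads to Guichardet's form of Fock space [Gu], on which $S$ enters through a Jordan–Wigner string. Ordered rapidities are familiar from the scattering theory of these models [Le08], and the string for $S=-1$ from [HP].

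Section 2 sets up this description and computes the modular data of the field algebras. That computation is the induction of Correa da Silva and Lechner [CL, Proposition 3.25], rewritten for real subspaces. The limit is taken in Section 3 and decomposed in Section 4. There we keep the idea of [BLM] that particle number parity is localized at infinity, and use it to remove the twist before intersecting the wedge algebras.

For the Möbius symmetry, [BLM] quote [GLW, Theorem 1.4], whose proof goes through the universal covering group and the conformal spin-statistics theorem. Section 5 follows the modular approach of [Wi2, GLW], but checks three relations in $\mathrm{PGL}(2,\mathbb R)$ instead. Section 6 recovers the examples of [BLM], and Section 7 concludes.

Besides textbook analysis and Tomita–Takesaki theory, the proof of the main result uses only the structure theorem for half-sided modular inclusions, which is stated in Section 5.

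## 2 Integrable models in two dimensions

### 2.1 Scattering functions at short distances

Throughout, $S$ is bounded and continuous on the strip $0\le\operatorname{Im}\zeta\le\pi$, analytic inside, and satisfies
$$\overline{S(\theta)}=S(\theta)^{-1}=S(-\theta)=S(\theta+i\pi),\qquad\theta\in\mathbb R .$$
We assume that $\varepsilon:=\lim_{\theta\to+\infty}S(\theta)$ exists. For $m>0$, put $S_m(p,q):=S\big(\operatorname{arsinh}\frac pm-\operatorname{arsinh}\frac qm\big)$.

**Lemma 2.1.** *One has $S(\pm\infty)=\varepsilon\in\{1,-1\}$, and for $pq\ne0$,*
$$S_0(p,q):=\lim_{m\to0}S_m(p,q)=\begin{cases}S(\log p-\log q)&p,q>0,\\ S(\log|q|-\log|p|)&p,q<0,\\ \varepsilon&pq<0.\end{cases}$$

*Proof.* At the right end of the strip, $S$ tends to $\varepsilon$ on one edge and to $\bar\varepsilon$ on the other. These limits agree by the Phragmén–Lindelöf theorem [Ti, §5.64]. As $|\varepsilon|=1$ and $S(-\infty)=\bar\varepsilon$, the first claim follows. For the second, use $\operatorname{arsinh}(p/m)=\operatorname{sgn}(p)\log(2|p|/m)+o(1)$. ∎

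### 2.2 Fields on ordered configurations

Let $\mathfrak h=L^2(\mathbb R,\mu)$, with $\mu$ a $\sigma$-finite measure without atoms. Let $\sigma(p,q)=\overline{\sigma(q,p)}$ be a measurable kernel of modulus one. The $n$-particle space $\mathcal H_n\subset\mathfrak h^{\otimes n}$ is defined by the condition
$$\Psi(\dots,p,q,\dots)=\sigma(q,p)\,\Psi(\dots,q,p,\dots)$$
for adjacent arguments, and $P_n$ is the projection onto it. The Fock space $\mathcal H=\bigoplus_n\mathcal H_n$ has vacuum $\Omega$, number operator $N$ and finite particle subspace $\mathcal D$. For $\xi\in\mathfrak h$ and $\Psi\in\mathcal H_{n-1}$, put
$$z(\xi)^*\Psi=\sqrt n\,P_n(\xi\otimes\Psi),\qquad z'(\xi)^*\Psi=\sqrt n\,P_n(\Psi\otimes\xi).$$
Their adjoints $z(\xi)$ and $z'(\xi)$ integrate the first and the last variable, respectively, against $\bar\xi$. The left and right fields are
$$L(\xi)=z(\xi)^*+z(\xi),\qquad R(\xi)=z'(\xi)^*+z'(\xi).$$

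The *$(m,S)$-model*, $m\ge0$, has $\sigma=S_m$ and $d\mu=dp/\omega_m(p)$, where $\omega_m(p)=\sqrt{p^2+m^2}$. Its fields are, for real $f\in\mathscr S(\mathbb R^2)$,
$$\phi_m(f)=L(f^m),\quad\phi_m'(f)=R(f^m),\quad f^m(p)=\frac1{2\pi}\int f(x)\,e^{i(\omega_m(p)x_0-px_1)}\,d^2x,$$
and are extended complex linearly. For $m=0$ one requires $\int f=0$. Translations and boosts act by the second quantization $U_m(x,\theta)$ of
$$\xi(p)\mapsto e^{i(\omega_m(p)x_0-px_1)}\,\xi\big(p\cosh\theta-\omega_m(p)\sinh\theta\big).$$
The spacetime reflection acts by $\Psi(p_1,\dots,p_n)\mapsto\overline{\Psi(p_n,\dots,p_1)}$.

Let $\Gamma$ be the set of finite subsets $X=\{p_1<\dots<p_n\}$ of $\mathbb R$, with the measure $\mu^{\otimes n}$ on the $n$-point sets. Setting $\Psi(X):=\sqrt{n!}\,\Psi(p_1,\dots,p_n)$ identifies $\mathcal H$ unitarily with $L^2(\Gamma)$, a space which does not depend on $\sigma$. Moving the integration variable $q$ to its ordered position gives
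$$\begin{aligned}(z(\xi)\Psi)(X)&=\int\overline{\xi(q)}\,\sigma_<(X,q)\,\Psi(X\cup q)\,d\mu(q),&\sigma_<(X,q)&:=\prod_{p\in X,\;p<q}\sigma(p,q),\\ (z'(\xi)\Psi)(X)&=\int\overline{\xi(q)}\,\sigma_>(X,q)\,\Psi(X\cup q)\,d\mu(q),&\sigma_>(X,q)&:=\prod_{p\in X,\;p>q}\sigma(q,p).\end{aligned}\tag{2.1}$$
We abbreviate this as
$$z(\xi)=\langle\xi|\,\sigma_<\nabla,\qquad z'(\xi)=\langle\xi|\,\sigma_>\nabla,\qquad(\nabla\Psi)(X,q):=\Psi(X\cup q).\tag{2.2}$$
An $n$-point set can be written as $X\cup q$ in $n$ ways. Hence $\|\nabla\Psi\|=\|N^{1/2}\Psi\|$ and $(\nabla^*F)(X)=\sum_{p\in X}F(X\setminus p,p)$.

**Lemma 2.2** (cf. [Le03]). *On $\mathcal D$, the commutator $[z(\xi),z'(\eta)^*]$ is multiplication by*
$$c_{\xi,\eta}(X)=\int\overline{\xi(q)}\,\eta(q)\prod_{p\in X}\sigma(p,q)\,d\mu(q),$$
*and $[L(\xi),R(\eta)]=2i\operatorname{Im}c_{\xi,\eta}$.*

*Proof.* We have $(z'(\eta)^*\Psi)(X)=\sum_{p\in X}\eta(p)\,\overline{\sigma_>(X,p)}\,\Psi(X\setminus p)$. Inserting this in (2.1) gives a sum over $p\in X\cup q$. The term $p=q$ is $c_{\xi,\eta}\Psi$. The other terms add up to $z'(\eta)^*z(\xi)\Psi$, because
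$$\sigma_<(X,q)\,\overline{\sigma_>(X\cup q,p)}=\sigma_<(X\setminus p,q)\,\overline{\sigma_>(X,p)},\qquad p\in X .$$
Finally, $z(\xi)$ and $z'(\eta)$ commute, since they integrate out different variables. ∎

### 2.3 Field algebras and their modular data

By (2.2), $\|L(\xi)\Psi\|\le2\|\xi\|\,\|(N+1)^{1/2}\Psi\|$, and likewise for $R$. So the fields are essentially selfadjoint on $\mathcal D$, and products of their exponentials are given on $\mathcal D$ by absolutely convergent power series. For a real subspace $K\subset\mathfrak h$, define
$$\mathcal L(K)=\{e^{iL(\xi)}:\xi\in K\}'',\qquad\mathcal R(K)=\{e^{iR(\xi)}:\xi\in K\}''.$$

Suppose that $T$ and its formal adjoint $T^*$ preserve $\mathcal D$. We say that a bounded operator $A$ *commutes* (or *anticommutes*) with $T$ if
$$\langle T^*\Phi,A\Psi\rangle=\pm\langle\Phi,AT\Psi\rangle\qquad\text{for all }\Phi,\Psi\in\mathcal D.$$
The signs multiply when two such $T$ are multiplied. If $T$ is essentially selfadjoint, commuting with $T$ is the same as commuting with all $e^{itT}$.

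**Lemma 2.3.** *The following hold, and likewise with left and right exchanged.*

a) *$\mathcal L(K)=\mathcal L(\overline K)$ and $\mathcal L(K_1+K_2)=\mathcal L(K_1)\vee\mathcal L(K_2)$.*

b) *If $L(K_1)$ and $R(K_2)$ commute on $\mathcal D$, then $\mathcal L(K_1)$ and $\mathcal R(K_2)$ commute.*

c) *If $A=A^*$ is a polynomial in $L(K)$, then $A\Omega\in\overline{\mathcal L(K)_{\rm sa}\Omega}$.*

*Proof.* For a), note that the $\xi$ for which $L(\xi)$ commutes with a given bounded operator form a closed real subspace. Part b) follows from the power series. So does c), on replacing each $L(\xi)$ in $\frac12(A+A^*)$ by $t^{-1}\sin tL(\xi)$ and letting $t\to0$. ∎

We recall some facts about standard subspaces [Lo]. A closed real subspace $H$ is *standard* if $H+iH$ is dense and $H\cap iH=0$. Equivalently, $H$ is the fixed space of $j\delta^{1/2}$, where $j$ is an antiunitary involution commuting with the unitary group $\delta^{it}$. The symplectic complement $H'=\{\eta:\operatorname{Im}\langle H,\eta\rangle=0\}$ equals $jH$, and $H''=H$. The modular data of a von Neumann algebra $\mathcal M$ with cyclic and separating vector $\Omega$ are those of $\overline{\mathcal M_{\rm sa}\Omega}$. We also use that a dense, $\delta^{it}$-invariant subspace of $\operatorname{dom}\delta^{1/2}$ is a core for $\delta^{1/2}$.

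**Proposition 2.4** (cf. [CL]). *Let $H\subset\mathfrak h$ be standard, with modular data $j,\delta$. Assume that*

(i) *multiplication by $\sigma(\cdot,p)$ maps $H$ into $H$, for almost all $p$;*

(ii) *the operators $\Delta^{it}:=(\delta^{it})^{\otimes n}$ and $J:\xi_1\otimes\dots\otimes\xi_n\mapsto j\xi_n\otimes\dots\otimes j\xi_1$ preserve $\mathcal H_n$, for all $n$.*

*Then $\Omega$ is cyclic and separating for $\mathcal L(H)$, with modular data $J,\Delta$, and $\mathcal L(H)'=\mathcal R(H')$.*

*Proof.* For $\xi\in H$ and $\eta\in H'$, the number $c_{\xi,\eta}(X)=\langle\prod_{p\in X}\sigma(\cdot,p)\,\xi,\eta\rangle$ is real by (i). So $L(H)$ and $R(H')$ commute. By (ii), $J$ and $\Delta^{it}$ commute with $P_n$, and $JL(\xi)J=R(j\xi)$.

Let $G=\bigoplus_nG_n\subset\mathcal H$ be the standard subspace with modular data $J,\Delta$. The vectors $P_n(\xi_1\otimes\dots\otimes\xi_n)$ with $\xi_k\in H$ span a core for $\Delta^{1/2}$ on $\mathcal H_n$, and $J\Delta^{1/2}$ reverses the order of their factors. Up to the factor $\sqrt{n!}$, such a vector is the $n$-particle component of $L(\xi_1)\cdots L(\xi_n)\Omega$. Hence $G_n$ is the closure of the set of $n$-particle components of the vectors $A\Omega$, where $A=A^*$ is a polynomial in $L(H)$ of degree at most $n$.

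Let $K$ be the closure of the set of all these $A\Omega$, for all $n$. Since left and right polynomials commute, $\operatorname{Im}\langle K,JK\rangle=0$. We show $G_n\subset K$ by induction on $n$, so let $A$ be as above and assume $G_k\subset K$ for $k<n$. For such $k$, the vector $A\Omega$ is symplectically orthogonal to $JG_k$. Its $k$-particle component therefore lies in $G_k\subset K$. Subtracting these components, we find the $n$-particle component in $K$, as required.

By Lemma 2.3 c), $G\subset\overline{\mathcal L(H)_{\rm sa}\Omega}$. Applying $J$ gives $G'\subset\overline{\mathcal R(H')_{\rm sa}\Omega}$. The two algebras commute, so $\Omega$ is cyclic and separating for them, and $\overline{\mathcal L(H)_{\rm sa}\Omega}\subset G''=G$. This identifies the modular data. Tomita's theorem now gives $\mathcal L(H)'=J\mathcal L(H)J=\mathcal R(H')$. ∎

## 3 Scaling limit of the massive fields

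The field at scale $\lambda>0$ is $\phi_m(f_\lambda)$, where $f_\lambda(x)=\lambda^{-2}f(x/\lambda)$.

**Theorem 3.1.** *Let $m>0$. There are unitaries $V_\lambda$ from the Hilbert space of the $(m,S)$-model to that of the $(0,S)$-model, preserving $\Omega$ and $N$, such that*
$$\lim_{\lambda\to0}V_\lambda\,\phi_m(f_{1,\lambda})\cdots\phi_m(f_{n,\lambda})\,V_\lambda^*\Psi=\phi_0(f_1)\cdots\phi_0(f_n)\Psi$$
*for all $\Psi\in\mathcal D$ and all $f_k\in\mathscr S(\mathbb R^2)$ with $\int f_k=0$. Any of the fields may be replaced by its primed version, on both sides. In particular, all $n$-point functions converge to those of the $(0,S)$-model.*

*Proof.* We may take the test functions real. The substitution $p\mapsto\lambda p$ is a unitary which carries $\phi_m(f_\lambda)$ to $\phi_{\lambda m}(f)$, and similarly for $\phi'$. So it suffices to let $m\to0$ at fixed $f$.

Divide wave functions by $\prod_{p\in X}\omega_m(p)^{1/2}$. Then the models for all $m\ge0$ act on the same space $L^2(\Gamma)$, formed with Lebesgue measure. Their annihilators are given by (2.2), with $\sigma=S_m$ and $\xi=\xi_m:=\omega_m^{-1/2}f^m$.

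Since $\int f=0$, we have $|f^m|\le C\omega_m(1+\omega_m)^{-2}$ with $C$ independent of $m$. Thus $|\xi_m(p)|^2\le C^2(1+|p|)^{-3}$, and $\xi_m\to\xi_0$ in $L^2$ by dominated convergence. By Lemma 2.1, the unitary multiplication operators $\sigma_<$, $\sigma_>$ and their adjoints converge strongly. Hence, on each $n$-particle space, the operators (2.2) and their adjoints are uniformly bounded and converge strongly. So do their products. ∎

## 4 Chiral models

### 4.1 Half-line fields and algebras

The *chiral model* has $\mathfrak h=L^2(\mathbb R,d\beta)$ and $\sigma(\beta,\beta')=S(\beta-\beta')$. The affine map $y\mapsto e^\lambda y+x$ acts by the second quantization $U(x,\lambda)$ of
$$(u(x,\lambda)\xi)(\beta)=e^{ixe^\beta}\xi(\beta+\lambda).$$
The reflection $y\mapsto-y$ acts by $(J\Psi)(\beta_1,\dots,\beta_n)=\overline{\Psi(\beta_n,\dots,\beta_1)}$. For real $f\in\mathscr S(\mathbb R)$, put
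$$\tilde f(p)=\frac1{\sqrt{2\pi}}\int f(x)e^{ipx}dx,\qquad\hat f(\beta)=ie^\beta\tilde f(e^\beta),\qquad\phi(f)=L(\hat f),\qquad\phi'(f)=R(\hat f).$$
(The sign of $\phi'$ is opposite to that in [BLM], which affects none of the algebras.) Let $\mathcal M$ be generated by the $e^{i\phi(f)}$ with $\operatorname{supp}f\subset[0,\infty)$, and $\widehat{\mathcal M}$ by the $e^{i\phi'(f)}$ with $\operatorname{supp}f\subset(-\infty,0]$.

From now on, $H$ is the standard subspace with $j\xi=\bar\xi$ and $\delta^{it}=u(0,-2\pi t)$. By the Paley–Wiener theorem, it consists of the Hardy class functions on the strip $0<\operatorname{Im}\zeta<\pi$ with $\xi(\beta+i\pi)=\overline{\xi(\beta)}$. It is therefore preserved by multiplication with any bounded analytic function obeying the same boundary relation (cf. [LW]). This applies to $S(\beta-\beta')$, and to $e^{ixe^\beta}$ for $x\ge0$. We write $H_x=u(x,0)H$ and $H'_x=u(x,0)H'$.

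**Lemma 4.1.** *The $\hat f$ with $f$ real and supported in $[0,\infty)$ are dense in $H$. Those with $f$ real and supported in $(-\infty,0]$ are dense in $H'$.*

*Proof.* In the first case, $\tilde f(p)$ and $p^2\tilde f(p)$ are bounded and analytic in the upper half plane. So $\hat f(\zeta)=O(e^{-|\operatorname{Re}\zeta|})$ in the strip. Also $\hat f(\beta+i\pi)=\overline{\hat f(\beta)}$, so $\hat f\in H$.

These functions form a real subspace invariant under $\delta^{it}$, that is, under translations in $\beta$. If $\hat f\ne0$, its Fourier transform in $\beta$ is real analytic and so vanishes only on a null set. Hence the translates of $\hat f$ are total in $\mathfrak h$. The complex span of our subspace is thus a core for $\delta^{1/2}$, and the first claim follows. For the second, note that reflecting $f$ replaces $\hat f$ by $-j\hat f$. ∎

**Proposition 4.2.** *One has $\mathcal M=\mathcal L(H)$ and $\widehat{\mathcal M}=\mathcal R(H')=\mathcal M'$. The vacuum is cyclic and separating for $\mathcal M$, with modular conjugation $J$ and modular group $\Delta^{it}=U(0,-2\pi t)$. Moreover, $U(x,\lambda)\mathcal MU(x,\lambda)^*\subset\mathcal M$ for $x\ge0$.*

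*Proof.* Combine Lemmas 4.1 and 2.3 a) with Proposition 2.4. Its hypothesis (i) and the inclusion $u(x,\lambda)H\subset H$ were noted above. Hypothesis (ii) holds because $\sigma$ is translation invariant and $\overline{\sigma(\beta,\beta')}=\sigma(\beta',\beta)$. ∎

### 4.2 Interval algebras

Let $\alpha_x=\operatorname{Ad}U(x,0)$ and $Z=\varepsilon^N$. Following [BLM], define for $I=(a,b)$
$$\mathcal A(I)=\alpha_a(\mathcal M)\cap\alpha_b(\mathcal M'),\qquad\bar{\mathcal A}(I)=\alpha_a(\mathcal M)\cap Z\,\alpha_b(\mathcal M').$$
For unbounded $I$, let $\mathcal A(I)$ be generated by the algebras of the bounded subintervals. By Proposition 4.2, $\mathcal A$ is an isotonous local net, covariant under the affine group including reflections.

The algebra $\mathcal A(a,b)$ is the commutant of $R(H'_a)\cup L(H_b)$. If $\varepsilon=-1$, then $\bar{\mathcal A}(a,b)$ consists of the operators which commute with $R(H_a')$ and anticommute with $L(H_b)$. The next lemma condenses [BLM, Lemma 4.5 and Proposition 4.6].

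**Lemma 4.3.** *Let $a<b$. There are $\xi_\lambda\in H_b$ and $\eta_\lambda\in H'_a$, for $\lambda\ge0$, and a real $c\ne0$, such that for all $\Psi\in\mathcal D$,*
$$L(\xi_\lambda)R(\eta_\lambda)\Psi\to c\,Z\Psi\quad\text{weakly as }\lambda\to\infty.$$
*Consequently $\mathcal A(a,b)$ commutes with $Z$. If $\varepsilon=-1$, then $\bar{\mathcal A}(a,b)$ anticommutes with $Z$.*

*Proof.* Take $s>\max(|a|,|b|)$, and $\xi\in H_s$, $\eta\in H'_{-s}$ with $c:=\langle\xi,\eta\rangle\ne0$. This number is real, since $H'_{-s}\subset H_s'$. Put $\xi_\lambda=u(0,\lambda)\xi\in H_b$ and $\eta_\lambda=u(0,\lambda)\eta\in H_a'$.

These vectors tend weakly to zero. By (2.2), $z(\xi_\lambda)\Psi$ and $z'(\eta_\lambda)\Psi$ therefore tend to zero in norm. In
$$L(\xi_\lambda)R(\eta_\lambda)=z(\xi_\lambda)^*R(\eta_\lambda)+z(\xi_\lambda)z'(\eta_\lambda)+z'(\eta_\lambda)^*z(\xi_\lambda)+c_{\xi_\lambda,\eta_\lambda},$$
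the first three terms thus tend weakly to zero on $\mathcal D$. The last one is bounded uniformly in $\lambda$, and
$$c_{\xi_\lambda,\eta_\lambda}(X)=\int\overline{\xi(\beta)}\,\eta(\beta)\prod_{\beta'\in X}S(\beta'-\beta+\lambda)\,d\beta\;\to\;c\,\varepsilon^{|X|}.$$
The products $L(\xi_\lambda)R(\eta_\lambda)$ are symmetric, since their factors commute. So any bounded operator which (anti)commutes with all of them (anti)commutes with $Z$. ∎

### 4.3 Chiral decomposition of the massless models

In the coordinates $x_l=x_0+x_1$ and $x_r=x_0-x_1$, the left wedge is $W_L=\{x_l<0<x_r\}$, and the right wedge is $W_R=-W_L$. Let $\widehat{\mathcal M}_0$ be generated by the $e^{i\phi_0(f)}$ with $\operatorname{supp}f\subset\overline{W_L}$, and $\mathcal M_0$ by the $e^{i\phi_0'(f)}$ with $\operatorname{supp}f\subset\overline{W_R}$. A double cone
$$O=(W_R+x)\cap(W_L+y)=\{x'\in\mathbb R^2:x'_l\in I_l,\ x'_r\in I_r\}$$
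is assigned the algebra $\mathcal A_0(O)=\alpha_x(\mathcal M_0)\cap\alpha_y(\mathcal M_0')$, where now $\alpha_x=\operatorname{Ad}U_0(x,0)$.

Split a configuration of momenta into its negative and positive parts, and use $\beta=\log|p|$ on each:
$$X\mapsto(X_l,X_r).$$
This preserves the measure. It identifies the one-particle space of the $(0,S)$-model with $\mathfrak h\oplus\mathfrak h$, and its Fock space with the tensor square $\mathcal H\otimes\mathcal H$ of the chiral one.

If $\int f=0$, the push-forwards of $f(x)\,d^2x$ under $x_l$ and $x_r$ are the derivatives of Schwartz functions $g_l$ and $g_r$. Integration by parts gives, for real $f$,
$$f^0=-(2\pi)^{-1/2}\,\hat g_l\oplus\hat g_r.\tag{4.1}$$
Below, the subscripts $e$ and $o$ denote even and odd parts under $\operatorname{Ad}Z$, and tensor products of operator spaces are weakly closed.

**Theorem 4.4.** *With this identification, the following hold.*

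a) *$U_0(x,\theta)=U(x_l,\theta)\otimes U(x_r,-\theta)$, and the spacetime reflection is $\varepsilon^{N\otimes N}(J\otimes J)$.*

b) *For real $f$ with $\int f=0$,*
$$\begin{aligned}-\sqrt{2\pi}\,\phi_0(f)&=\phi'(g_l)\otimes1+Z\otimes\phi(g_r),\\-\sqrt{2\pi}\,\phi_0'(f)&=\phi(g_l)\otimes Z+1\otimes\phi'(g_r).\end{aligned}$$

c) *The wedge algebras are the twisted tensor products*
$$\widehat{\mathcal M}_0=\mathcal M_0'=\mathcal M'\otimes\mathcal M_e+Z\mathcal M'\otimes\mathcal M_o,\qquad\mathcal M_0=\mathcal M_e\otimes\mathcal M'+\mathcal M_o\otimes Z\mathcal M'.$$

d) *$\mathcal A_0(O)=\mathcal A(I_l)\otimes\mathcal A(I_r)+\bar{\mathcal A}(I_l)\otimes\bar{\mathcal A}(I_r)$.*

*Proof.* a) Boosts preserve the order of momenta, and shift $\beta$ oppositely on the two half-lines. This gives the first formula. On ordered configurations, the reflection is
$$\Psi(X)\mapsto\prod_{p,q\in X,\ p<q}\sigma(q,p)\cdot\overline{\Psi(X)}.$$
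By Lemma 2.1, pairs of equal sign contribute the factors of the chiral $J$, and each pair of opposite signs contributes $\varepsilon$.

b) Insert Lemma 2.1 into (2.1). For $q>0$, the string $\sigma_<(X,q)$ is $\varepsilon^{|X_l|}$ times the chiral $\sigma_<$ of $X_r$. For $q<0$, it is the chiral $\sigma_>$ of $X_l$, because $\log|p|$ reverses the order there. The string $\sigma_>$ is read off in the same way. The left and right fields of the massless model are therefore
$$L_0(\xi\oplus\eta)=R(\xi)\otimes1+Z\otimes L(\eta),\qquad R_0(\xi\oplus\eta)=L(\xi)\otimes Z+1\otimes R(\eta).\tag{4.2}$$
Now use (4.1).

c) If $f$ is supported in $\overline{W_L}$, then $g_l$ is supported in $(-\infty,0]$ and $g_r$ in $[0,\infty)$. Every such pair occurs: take a multiple of
$$g_l'(x_l)\chi(x_r)+\chi(-x_l)g_r'(x_r),\qquad\chi\in C_c^\infty(0,\infty),\quad\textstyle\int\chi=1.$$
By Lemma 4.1, $\widehat{\mathcal M}_0=\mathcal L_0(H'\oplus H)$. In the same way, $\mathcal M_0=\mathcal R_0(H\oplus H')$.

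Proposition 2.4 applies to $H'\oplus H$. Indeed, $S_0(\cdot,p)$ acts on the second summand as $\varepsilon$ or $S(\beta-\beta')$, and on the first as $\varepsilon$ or $\overline{S(\beta-\beta')}$, which gives (i). The modular data are complex conjugation and the boosts, which gives (ii). Hence $\widehat{\mathcal M}_0=\mathcal M_0'$.

With $Y=\varepsilon^{N\otimes N}$ we have $Z\otimes L(\eta)=Y(1\otimes L(\eta))Y$. By (4.2) and Lemma 2.3 a), $\widehat{\mathcal M}_0$ is generated by $\mathcal M'\otimes1$ and the operators
$$Y(1\otimes B)Y=1\otimes B_e+Z\otimes B_o,\qquad B\in\mathcal M.$$
These generate the stated sum, which is a von Neumann algebra because $\operatorname{Ad}Z$ preserves $\mathcal M$ and $\mathcal M'$. Exchanging the tensor factors gives the formula for $\mathcal M_0$.

d) Write $I_l=(a_l,b_l)$ and $I_r=(a_r,b_r)$. By c) and (4.2), $\mathcal A_0(O)$ is the commutant of the four families
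$$R(H'_{a_l})\otimes1,\qquad L(H_{b_l})\otimes Z,\qquad1\otimes R(H'_{a_r}),\qquad Z\otimes L(H_{b_r}).$$
Lemma 4.3, applied to the first two, shows that $\mathcal A_0(O)$ commutes with $Z\otimes Z$. We may therefore add $Z\otimes Z$ to the list and multiply the second and fourth families by it. They become $ZL(H_{b_l})\otimes1$ and $1\otimes ZL(H_{b_r})$. Each family now acts on a single tensor factor.

Let $\mathcal F(a,b)$ be the commutant of $R(H_a')\cup ZL(H_b)$. It is a von Neumann algebra, since $\sqrt\varepsilon\,ZL(\xi)$ is essentially selfadjoint, and it is invariant under $\operatorname{Ad}Z$. The commutation theorem $(\mathcal N_1\otimes\mathcal N_2)'=\mathcal N_1'\otimes\mathcal N_2'$ gives
$$\mathcal A_0(O)=\big(\mathcal F(I_l)\otimes\mathcal F(I_r)\big)\cap\{Z\otimes Z\}'=\mathcal F(I_l)_e\otimes\mathcal F(I_r)_e+\mathcal F(I_l)_o\otimes\mathcal F(I_r)_o.\tag{4.3}$$
If $\varepsilon=1$, then $\mathcal F=\mathcal A=\bar{\mathcal A}$, and we are done. Let $\varepsilon=-1$. An even operator commutes with $ZL(\xi)$ exactly when it commutes with $L(\xi)$. An odd operator commutes with $ZL(\xi)$ exactly when it anticommutes with $L(\xi)$. By Lemma 4.3, $\mathcal F_e=\mathcal A$ and $\mathcal F_o=\bar{\mathcal A}$. ∎

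## 5 Local observables and Möbius symmetry

We return to the chiral model, and first identify the space on which its interval algebras act cyclically.

**Lemma 5.1.** *The space $\mathcal H_{\rm loc}=\overline{\mathcal A(I)\Omega}$ does not depend on the interval $I$. It is invariant under $U$, $J$ and $\mathcal A(\mathbb R)$. If $\varepsilon=-1$, it contains only vectors of even particle number.*

*Proof.* Let $A\in\mathcal A(0,1)$ and $\Psi\perp\mathcal A(0,1)\Omega$. The function $t\mapsto\langle\Psi,\Delta^{it}A\Omega\rangle$ extends analytically to a strip and vanishes for $t\ge0$, so it vanishes identically. Hence $\overline{\mathcal A(0,b)\Omega}$ does not depend on $b$. By translation and reflection covariance, $\overline{\mathcal A(a,b)\Omega}$ depends on neither endpoint. This implies the invariance statements and the case of unbounded $I$. The last claim follows from Lemma 4.3. ∎

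We use the following theorem of Wiesbrock and Araki–Zsidó [Wi1, AZ].

> Let $\Omega$ be cyclic and separating for von Neumann algebras $\mathcal N_1\subset\mathcal N$, and let $J,\Delta$ be the modular data of $\mathcal N$. Suppose that $\Delta^{it}\mathcal N_1\Delta^{-it}\subset\mathcal N_1$ for $t\ge0$. Then there is a continuous one-parameter unitary group $V$ fixing $\Omega$, with
> $$V(1)\mathcal NV(1)^*=\mathcal N_1,\qquad\Delta^{it}V(s)\Delta^{-it}=V(e^{2\pi t}s),\qquad JV(s)J=V(-s).$$

The group $\mathrm{PGL}(2,\mathbb R)$ acts on the circle $\mathbb R\cup\{\infty\}$. Its orientation reversing elements will be represented antiunitarily. Let $G_x$ be the stabilizer of $x$, so that $G_\infty$ is the affine group, and let $D$ be the group of maps $x\mapsto cx$, $c\ne0$. For an arc $I=g\mathbb R_+$ with $g\in\mathrm{PSL}(2,\mathbb R)$, let $\Lambda_I(t)$ and $r_I$ be the conjugates by $g$ of $x\mapsto e^{-2\pi t}x$ and $x\mapsto-x$. The complementary arc is denoted $I'$.

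**Theorem 5.2.** *The restriction of $U$ to $\mathcal H_{\rm loc}$ extends to a strongly continuous unitary representation of $\mathrm{PSL}(2,\mathbb R)$ fixing $\Omega$. The net $\mathcal B(I):=\mathcal A(I)|_{\mathcal H_{\rm loc}}$ extends to a local net on the circle, covariant under this representation.*

*Proof.* All operators are now restricted to $\mathcal H_{\rm loc}$. The space $\mathcal B(\mathbb R_+)\Omega$ is dense and $\Delta^{it}$-invariant, hence a core for $\Delta^{1/2}$. So $J,\Delta$ are the modular data of $\mathcal B(\mathbb R_+)$, and $\mathcal B(\mathbb R_+)'=\mathcal B(\mathbb R_-)$.

For arcs containing $\infty$, put $\mathcal B(I):=\mathcal B(I')'$. This gives an isotonous, affinely covariant net on the circle, with $\mathcal B(I')=\mathcal B(I)'$ for all arcs. The vacuum is cyclic and separating for each $\mathcal B(I)$, and we write $J_I,\Delta_I$ for the modular data.

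*Step 1. For every point $x$ there is a representation $U_x$ of $G_x$ such that, for all $g\in G_x$ and all arcs $I$ with endpoint $x$,*
$$\operatorname{Ad}U_x(g)\,\mathcal B(I)=\mathcal B(gI),\qquad\Delta_I^{it}=U_x(\Lambda_I(t)),\qquad J_I=U_x(r_I).\tag{5.1}$$

For $x=\infty$, take $U$ together with $J$; we denote this representation by $U$ again. By translation covariance, only $x=0$ remains. Apply the quoted theorem to $\mathcal B(0,1)\subset\mathcal B(\mathbb R_+)$, and put $v_s(y)=y/(1+sy)$. The commutation relations of $V$ say that $v_s\mapsto V(s)$ and $U|_D$ combine to a representation of $G_0$.

Consider the first identity in (5.1) for $I=\mathbb R_+$. It holds for $g=1$ and $g=v_1$. It persists when $g$ is multiplied on either side by an element of $D$, by affine covariance and by taking commutants. So it holds on $G_0=D\cup Dv_1D$. As $G_0$ is transitive on the arcs with endpoint $0$, it holds for all of them. The other two identities follow by transporting the modular data of $\mathcal B(\mathbb R_+)$.

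*Step 2. Let $w(y)=1/y$ and $W=J_{(-1,1)}$. Then $W\mathcal B(I)W=\mathcal B(wI)$ for every arc $I$.*

Since $w=r_{(-1,1)}$, Step 1 gives this if $I$ has an endpoint $\pm1$. Let $x\ne\pm1$, and let $I_\pm$ be an arc with endpoints $x$ and $\pm1$. Then $W\Delta_{I_\pm}^{it}W=\Delta_{wI_\pm}^{-it}$. By (5.1), this says that
$$WU_x(h)W=U_{wx}(whw)$$
for $h=\Lambda_{I_\pm}(t)$. These elements generate the identity component of $G_x$, so the relation holds for all $h$ in that component. Therefore
$$W\mathcal B(hI_+)W=\operatorname{Ad}U_{wx}(whw)\,\mathcal B(wI_+)=\mathcal B(whI_+).$$
Every arc with endpoint $x$ is some $hI_+$ or its complement.

*Step 3. The group law.* Let $\rho(y)=1-y$, so that $U(\rho)=J_{(1/2,\infty)}$. We have
$$W^2=1,\qquad WU(d)W=U(d^{-1})\quad(d\in D),\qquad WU(\rho)W=U(\rho)WU(\rho).$$
The second relation holds because the antiunitary $W$ preserves $\mathcal B(\mathbb R_+)$. In the third, both sides equal $J_{(0,2)}$, because $w(\frac12,\infty)=(0,2)=\rho(-1,1)$.

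The same three relations hold for $w$, and together with the group law of $G_\infty$ they present $\mathrm{PGL}(2,\mathbb R)$. Indeed, $G_\infty=D\cup D\rho D$, so they reduce every word to $g$ or $gw\tau$, with $g$ affine and $\tau$ a translation. These normal forms give each element of $\mathrm{PGL}(2,\mathbb R)$ exactly once.

Hence $U$ extends to $\mathrm{PGL}(2,\mathbb R)$ with $U(w)=W$. The net is covariant by Step 2. The products $g\,w\tau w$ parametrize a neighbourhood of the identity, which gives strong continuity. ∎

## 6 The constant scattering functions

For $S=1$, the field $\phi=\phi'$ is the free $U(1)$ current, whose net is Haag dual on the line [BS]. So $\mathcal A$ is that net, and $\mathcal H_{\rm loc}=\mathcal H$.

For $S=-1$ and real $f\in L^2(\mathbb R)$, put
$$\check f(\beta)=e^{-i\pi/4}e^{\beta/2}\tilde f(e^\beta),\qquad\psi(f)=L(\check f).$$
The map $f\mapsto\sqrt2\,\check f$ is a real isometry onto $\mathfrak h$. Hence $\{\psi(f),\psi(g)\}=\int fg$, and $\psi$ is the real free Fermi field.

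**Theorem 6.1.** *For $S=-1$ and bounded $I$, the algebra $\mathcal A(I)$ is the even part of the von Neumann algebra generated by the $\psi(f)$ with $\operatorname{supp}f\subset\overline I$. The space $\mathcal H_{\rm loc}$ is the whole even subspace.*

*Proof.* Let $K(E)$ be the image of $L^2(E;\mathbb R)$ under $f\mapsto\check f$. The boundary relation at $\beta+i\pi$ gives $K(\mathbb R_+)\subset H$, and reflection gives $K(\mathbb R_-)\subset iH'$. Both pairs are real orthogonal complements, so both inclusions are equalities. Thus $H_b=K(b,\infty)$ and $H_a'=iK(-\infty,a)$.

A nonzero $L^2$-function with spectrum in a half-line cannot vanish on an interval. So $K(I)$ and $K(I)'=iK(\mathbb R\setminus I)$ are both total, and $K(I)$ is standard. Proposition 2.4 applies to it, since its hypotheses are automatic for $\sigma=-1$.

Here $z'=Zz$, so that $ZL(\xi)=iR(i\xi)$. Therefore
$$\mathcal F(I)=\mathcal R\big(iK(\mathbb R\setminus I)\big)'=\mathcal L(K(I)).$$
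The vacuum is cyclic for this algebra, and its even part is $\mathcal A(I)$. ∎

The even Fermi net is the standard realization of the Virasoro net with $c=\frac12$ [MS]. With this identification, Theorem 6.1 is [BLM, Theorem 6.3].

## 7 Conclusions

Formula (2.1) yields both the scaling limit and the chiral splitting, without any reordering of Zamolodchikov–Faddeev operators. The limit is also obtained in a stronger form, as strong convergence of arbitrary mixed products of $\phi$ and $\phi'$.

At the level of algebras, one induction gives duality for half-lines, for wedges and for the Fermi field. The Trotter formula, the twisted commutation theorem and the slice maps used in [BLM] are not needed. Formula (4.3) also accounts for the second summand of the double cone algebras: it consists of products of two odd chiral operators.

Like the original argument, this one does not determine the size of $\mathcal H_{\rm loc}$ for non-constant $S$. That question is discussed in [LS22].
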